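\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Ok{{\mathcal O}}
\def\J{{\mathcal J}}
\def\E{{\mathcal E}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\T{{\mathcal T}}
\def\D{{\mathsf D}}
\def\bb{{\mathfrak b}}
\def\q{{\mathfrak q}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\depth}{depth}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[The loss of degree in the membership problem]
{On the optimal loss of degree in the membership problem for complete intersections}
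\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We estimate the degrees needed to represent an element of a complete
intersection ideal on an affine variety. In a bound of Andersson and
Wulcan the loss of degree is $\mu d^{c_\infty}\deg X$. We replace the
factor $\mu$ by $\mu-c_\infty+1$, under weaker hypotheses, and prove that
the new factor is optimal for all values of $\mu\ge2$ and $c_\infty$. It
cannot be replaced by $1$ even in $\C^7$. At the cost of an extra term,
the bound holds with no hypothesis at infinity. We also give a
quantitative form of Max Noether's theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $V\subset\C^N$ be a reduced algebraic variety of pure dimension
$n\ge1$, and let $\Phi$ be a polynomial that lies in the ideal $(F_j)$
generated on $V$ by polynomials $F_1,\ldots,F_m$. We ask how small the
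degrees can be made in a representation
\begin{equation}\label{div}
F_1Q_1+\cdots+F_mQ_m=\Phi
\end{equation}
on $V$. Without further assumptions the answer is doubly exponential,
\cite{Her,MM}. For complete intersections it is far smaller.

\smallskip\noindent
\emph{If $F_1,\ldots,F_m$ have degree at most $d$, $d\ge3$, and define a
complete intersection in $\C^n$, then \eqref{div} has a solution with
$\deg(F_jQ_j)\le\deg\Phi+d^m$.}
\smallskip

This is found in \cite{Am,DFGS} and builds on Koll\'ar's effective
Nullstellensatz, \cite{Kol}. At the other extreme, Max Noether's theorem
says that no degree at all is lost when $m=n$ and there are no zeros at
infinity. Andersson and Wulcan, \cite{AW}, gave an estimate on singular
varieties that takes the behaviour at infinity into account. To state it
we need some notation.

Let $X\subset\P^N$ be the closure of $V$, let $\reg X$ be its regularity,
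and put $H_\infty=\{z_0=0\}$ and $X_\infty=X\cap H_\infty$. If
$\deg F_j\le d$, where $d\ge1$, let $\tilde f_j$ be the
$d$-homogenization of $F_j$ and $Z^{\tilde f}\subset X$ their common zero
set. Let $c_\infty$ be the largest codimension of a distinguished variety
of $(\tilde f_j)$ contained in $X_\infty$, see Section~\ref{dist}. If
there is none, then $c_\infty=-\infty$ and terms containing
$d^{c_\infty}$ are read as $0$. One always has
\[
c_\infty\le\mu:=\min(m,n).
\]
Finally, let $X^0=X_{\rm sing}$, and for $\ell\ge1$ let $X^\ell$ be the
set where the depth of $\Ok_X$ falls short of the dimension by at least
$\ell$. Codimensions are taken in $X$ unless otherwise stated, and the
empty set has infinite codimension.

By \cite[Theorem~1.6]{AW}, if\footnote{The first condition is printed
there with $X$ in place of $V$, but the proof uses it only on $V$.}
\begin{equation}\label{awhyp}
\codim(Z^{\tilde f}\cap V)\ge m,\qquad
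\codim(Z^{\tilde f}\cap X^\ell)\ge m+\ell+1,\quad \ell\ge0,
\end{equation}
then \eqref{div} can be solved with
\begin{equation}\label{awbound}
\deg(F_jQ_j)\le\max\big(\deg\Phi+\mu\, d^{c_\infty}\deg X,\
(d-1)\min(m,n+1)+\reg X\big).
\end{equation}
For $V=\C^n$ this goes back to \cite{AG}. The same factor $\mu$ occurs in
the Brian\c con-Skoda type estimates in \cite{Hick,AW2}, cf.\ also
\cite{EL}, but not in the Nullstellensatz bounds of Koll\'ar and of
Jelonek, \cite{Jel}. It is therefore natural to ask whether it can be
deleted from \eqref{awbound}. We show that it cannot, and we find the
factor that should replace it.

Our standing hypothesis concerns only the affine variety:
\begin{equation}\label{R}
F_1,\ldots,F_m\ \text{is a regular sequence in } \Ok_{V,x}
\text{ at each common zero } x\in V.
\end{equation}
It follows from \eqref{awhyp}, see Section~\ref{ext}. If $V$ is
Cohen-Macaulay it just means that $\codim(Z^{\tilde f}\cap V)\ge m$, and it
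is vacuous if the $F_j$ have no common zeros on $V$. We put
\[
s:=\min\big(m-1,\dim(V\cap X^1)\big),
\]
and $s:=0$ if $V$ is Cohen-Macaulay.

\begin{thm}\label{main}
There is a constant $C$, depending only on $X$, with the following
property. If $F_1,\ldots,F_m$ have degree $\le d$ and satisfy \eqref{R},
then each $\Phi$ in $(F_j)$ has a representation \eqref{div} on $V$ with
\begin{multline}\label{mainbound}
\deg(F_jQ_j)\le\max\big(\deg\Phi+(\mu-c_\infty+1)\,d^{c_\infty}\deg X+Cd^s,\\
(d-1)\min(m,n+1)+\reg X\big).
\end{multline}
One can take $C=0$ if
\begin{equation}\label{infty}
\codim(Z^{\tilde f}\cap X^\ell\cap X_\infty)\ge m+\ell+1,\quad \ell\ge1,
\end{equation}
in particular if $X$ is locally Cohen-Macaulay. If $X$ is arithmetically
Cohen-Macaulay and $m\le n$, then the second entry in \eqref{mainbound}
can be omitted as well.
\end{thm}

Thus under \eqref{awhyp} we have $C=0$, and the condition on
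$X_{\rm sing}$ is not needed. If \eqref{infty} fails, then a term of order
$d^s$ may really occur, see Example~\ref{planes}. Notice that
$(\mu-c_\infty+1)d^{c_\infty}\le d^\mu$ when $d\ge2$.

The closest earlier work is the recent paper \cite{LMSZ} by Li, Meng, Su,
and Zhu. They prove the Nullstellensatz with the sharp exponent
$d^\mu\deg X$ on projective Cohen-Macaulay schemes, which settles a
conjecture from \cite{EL}; see \cite{Som} for earlier bounds in the
Cohen-Macaulay case. Their theorems concern powers of radicals and do not
involve $c_\infty$. Theorem~\ref{main} applies to all elements of the
ideal and to all varieties, and its main term is of lower order in $d$ as
soon as $c_\infty<\mu$.

\begin{ex}\label{null}
Assume that $m>n\ge2$ and that the $F_j$ have no common zeros on $V$. For
an arbitrary $V$, Jelonek's theorem solves $\sum F_jQ_j=1$ in degree
$2d^n\deg X$. Since $\dim X^1\le n-2$, Theorem~\ref{main} gives degree
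$d^n\deg X+O(d^{n-2})$ as $d\to\infty$.
\end{ex}

The next two results show that the factor in Theorem~\ref{main} is not an
artefact of the proof.

\begin{thm}\label{sharp}
Let $m\ge2$, $1\le c\le m$, and $\epsilon>0$. There are a variety $V$ of
dimension $m+1$, with $X$ irreducible and arithmetically Cohen-Macaulay,
and polynomials $F_1,\ldots,F_m$ of some degree $d$ without common zeros
on $V$, such that $c_\infty=c$ and every solution to $\sum F_jQ_j=1$ on
$V$ satisfies
\[
\max_j\deg(F_jQ_j)>\max\big((m-c+1-\epsilon)\,d^{c}\deg X,\
(d-1)m+\reg X\big).
\]
\end{thm}

Hence, as a function of $\mu\geq2$ and $c_\infty$, the factor
$\mu-c_\infty+1$ is the best possible. The varieties in
Theorem~\ref{sharp} are in general singular. However, the factor cannot be
deleted under the hypotheses \eqref{awhyp} either, not even in affine
space.

\begin{thm}\label{affine}
Let $\epsilon>0$. For arbitrarily large $d$ there are polynomials
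$F_1,\ldots,F_4$ of degree $d$ that define a complete intersection in
$\C^7$, with $c_\infty=3$, and a polynomial $\Phi$ in $(F_j)$, such that
every solution to \eqref{div} satisfies
\[
\max_j\deg(F_jQ_j)>\deg\Phi+\big(\tfrac98-\epsilon\big)d^{3}.
\]
\end{thm}

\begin{remark}
Two finer questions are left open. We do not know the best factor if one
allows only $V=\C^n$; for $m=4$ and $c_\infty=3$ it lies between $9/8$ and
$2$. Also, if one prescribes $m\ge n>c_\infty$, rather than just $\mu$,
then repeating a polynomial in Theorem~\ref{sharp} shows only that the
best factor lies between $n-c_\infty$ and $n-c_\infty+1$ (for $n\ge3$).
\end{remark}

Our last result says that the loss of degree is controlled by the part of
the B\'ezout number that escapes to infinity. Let $f_j$ be the
$\deg F_j$-homogenization of $F_j$ and $Z^f\subset X$ their common zero
set. Let $\deg[Z^f\cap V]$ be the sum of the degrees of the components of
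$Z^f\cap V$, counted with intersection multiplicities.

\begin{thm}\label{noether}
Assume that $F_1,\ldots,F_m$ have degrees $d_1\ge\cdots\ge d_m\ge1$, that
$m\le n$, and that \eqref{R} holds. Put
$\delta=d_1\cdots d_m\deg X-\deg[Z^f\cap V]$. Then each $\Phi$ in $(F_j)$
has a representation \eqref{div} on $V$ with
\[
\deg(F_jQ_j)\le\max\big(\deg\Phi+\delta+Cd_1^s,\
d_1+\cdots+d_m-m+\reg X\big),
\]
where $C$ depends only on $X$. If \eqref{infty} holds for $Z^f$, one can
take $C=0$. If $X$ is arithmetically Cohen-Macaulay, one can achieve
$\deg(F_jQ_j)\le\deg\Phi+\delta$.
\end{thm}

If no component of $Z^f$ lies at infinity, then $\delta=0$, and we recover
the Max Noether type theorems \cite[Theorems~1.2 and~1.4]{AW}. For
$V=\C^n$, $m=n$, and finite $Z^f$, Theorem~\ref{noether} is due to
P\l oski, \cite{Pl}.

The proofs are algebraic. The general scheme is that of \cite{AW}, with
the residue current replaced by a morphism in the derived category. For
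the leading part of this morphism we use the method of \cite{LMSZ}, which
develops Koll\'ar's: one cuts the dualizing sheaf by one equation at a
time and discards torsion. The new ingredients are the estimate of the
resulting multiplicities in terms of $c_\infty$
(Proposition~\ref{mult}), the treatment of the non-Cohen-Macaulay locus
(Lemma~\ref{higher}), and the examples.

\section{Complexes and duality}\label{prelim}

All sheaves are algebraic, and points need not be closed. We write $\Ok$
for $\Ok_{\P^N}$. Morphisms of complexes are taken in the derived
category.

\subsection{A dimension principle}
For a bounded complex $\B$ on $\P^N$ with coherent cohomology, let
\[
\D(\B)=\bigoplus_\rho\Hom(\B,\Ok(\rho)).
\]
This is a graded module over $S=\C[z_0,\ldots,z_N]$, and $\D$ takes
distinguished triangles to exact sequences. A form $\psi$ acts on $\D(\B)$
through the morphism $\psi\colon\B\to\B(\deg\psi)$. Truncation shows that
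if $\B$ has at most $k$ nonzero cohomology sheaves, all annihilated by
$\psi$, then $\psi^k$ annihilates $\D(\B)$. The same holds over any open
set. The following lemma replaces the dimension principle for currents
used in \cite{AW}.

\begin{lma}\label{dimp}
Assume that $\B$ has no cohomology in degrees $>a$. Let $U\subset\P^N$ be
open and let $\Sigma\subset U$ be closed and of codimension $>a$ in $U$.
Then a morphism $\B|_U\to\Ok_U(\rho)$ that vanishes on $U\setminus\Sigma$
is zero.
\end{lma}

\begin{proof}
The morphism factors through the local cohomology complex
$R\underline\Gamma_\Sigma\Ok_U(\rho)$. Since $U$ is smooth, this complex
has no cohomology in degrees $\le a$.
\end{proof}

In particular, all such morphisms vanish if the support of $\B|_U$ has
codimension $>a$ in $U$.

\subsection{The sheaves $\E^\ell$}\label{ext}
Let $p=N-n$, and let $G$ be the complex of vector bundles given by a
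minimal graded free resolution of $S/J_X$, where $J_X$ is the ideal of
$X$. It has length at most $N$, and length $p$ if $X$ is arithmetically
Cohen-Macaulay. The term $G^{-k}$ is a sum of line bundles $\Ok(-a)$ with
$a\le\reg X-1+k$; by convention $\reg\P^N=1$. The cohomology sheaves of
the dual complex $G^\vee$ are
\[
\E^\ell={\mathcal E}xt^{p+\ell}(\Ok_X,\Ok),\quad \ell\ge0.
\]
The sheaf $\E^0$ is a twist of the dualizing sheaf of $X$. It has no
embedded points and is a line bundle on $X_{\rm reg}$. For $\ell\ge1$ we
have $X^\ell=\bigcup_{k\ge\ell}\supp\E^k$, and $\codim X^\ell\ge\ell+1$ by
\cite[Corollary~20.14]{Eis}. In particular $\E^\ell=0$ for $\ell\ge n$.

By the Auslander-Buchsbaum formula,
$\depth\Ok_{X,x}=\dim\Ok_{X,x}-\max\{\ell:\E^\ell_x\ne0\}$. Since \eqref{R}
means that the depth is at least $m$ at all points of the zero set
$Z^f\cap V$, it is equivalent to
\begin{equation}\label{R2}
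\codim(Z^f\cap V\cap\supp\E^\ell)\ge m+\ell,\quad\ell\ge0.
\end{equation}

\section{Distinguished varieties}\label{dist}

\subsection{Multiplicities}
Let $\tilde f_1,\ldots,\tilde f_m$ be forms of degree $d$ that do not all
vanish on any component of $X$, and let $\J$ be the ideal sheaf that they
generate on $X$. Let $\nu\colon X_+\to X$ be the normalized blow-up of
$\J$ and $W=\sum r_jW_j$ its exceptional divisor. The \emph{distinguished
varieties} are the $Z_j=\nu(W_j)$. We put $c_j=\codim Z_j$.

We have $\nu^*\tilde f_i=f^0f_i'$, where $f^0$ defines $W$ and the $f'_i$
generate the line bundle $L=\nu^*\Ok(d)\otimes\Ok(-W)$, which is ample on
the fibres of $\nu$. A general fibre of $W_j\to Z_j$ has dimension
$c_j-1$; let $\lambda_j\ge1$ be its degree with respect to $L$. Recall
that $\nu$ depends only on the integral closure of $\J$. Hence:

\smallskip\noindent
$(*)$ \emph{If $\J_x$ has the same integral closure as an ideal with $k$
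generators, then $\dim\nu^{-1}(x)\le k-1$, and so all distinguished
varieties through $x$ have codimension $\le k$.}
\smallskip

Now replace the $\tilde f_i$ by general linear combinations. Let $Y_i$ and
$W_j\cdot Y_i$ be the cycles cut out by $f_1',\ldots,f_i'$ on $X_+$ and on
$W_j$, respectively. By Bertini's theorem these intersections are proper
and the cycles are reduced. Moreover they have no components in any given
nowhere dense closed subset of $X_+$ and $W_j$, respectively. The
projection formula gives, for $1\le i\le\mu$,
\begin{equation}\label{proj}
\dv\tilde f_i\cdot\nu_*Y_{i-1}
=\sum_jr_j\,\nu_*(W_j\cdot Y_{i-1})+\nu_*Y_i .
\end{equation}
Notice that $\nu_*(W_j\cdot Y_{c_j-1})=\lambda_jZ_j$. Taking degrees in
\eqref{proj} we get, for $c\le\mu$,
\begin{equation}\label{bez}
\sum_{c_j\le c}r_j\lambda_j\le
\sum_{i\le c}\sum_jr_j\deg\nu_*(W_j\cdot Y_{i-1})\le d^c\deg X,
\end{equation}
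cf.\ \cite[Proposition~3.1]{EL}. For $i>c_j$ the cycle
$\nu_*(W_j\cdot Y_{i-1})$ may have very large degree, but its coefficients
stay small.

\begin{lma}\label{moving}
For each $i$, all coefficients of $\nu_*(W_j\cdot Y_{i-1})$ are at most
$\lambda_j$.
\end{lma}

\begin{proof}
Choose a dense open set $Z_j^\circ\subset Z_j$ over which $W_j$ is flat.
Each component of $W_j\cdot Y_{i-1}$ meets $\nu^{-1}(Z_j^\circ)$. Thus a
general closed point $x$ on a component of the direct image lies in
$Z_j^\circ$. The fibre $\Xi$ of $W_j$ over $x$ then has pure dimension
$c_j-1$ and $L$-degree $\lambda_j$. Since $W_j\cdot Y_{i-1}$ is reduced,
the common zero set of $f_1',\ldots,f'_{i-1}$ on $\Xi$ is finite, and its
cardinality is the coefficient in question. This set is contained in the
zero set of $c_j-1$ general linear combinations of
$f_1',\ldots,f'_{i-1}$ on $\Xi$. The latter set is still finite, so it has
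at most $\lambda_j$ points.
\end{proof}

\subsection{Cycles at infinity}\label{cycles}
Let $f_1,\ldots,f_m$, $m\le n+1$, be forms of degrees $d_i\ge1$ such that
\begin{equation}\label{order}
\codim\big(V\cap\{f_1=\cdots=f_i=0\}\big)\ge i,\quad 1\le i\le m.
\end{equation}
As in the St\"uckrad-Vogel algorithm, we define effective cycles by
$\Gamma_0=[X]$ and
\[
\dv f_i\cdot\Gamma_{i-1}=\Delta_i+\Gamma_i,
\]
where $\Delta_i$ is supported in $H_\infty$ and $\Gamma_i$ has no
component there. Let $k_i$ be the largest coefficient of $\Delta_i$, with
$k_i=0$ if $\Delta_i=0$. In particular $k_{n+1}=0$. Since
$d_i\deg\Gamma_{i-1}=\deg\Delta_i+\deg\Gamma_i$, we have
\begin{equation}\label{defect}
k_1+\cdots+k_m\le d_1\cdots d_m\deg X-\deg\Gamma_m,\qquad m\le n.
\end{equation}

\begin{prop}\label{mult}
Assume that $\codim(Z^{\tilde f}\cap V)\ge m$, where $m$ is arbitrary.
Then $\min(m,n+1)$ general linear combinations of the $\tilde f_j$ satisfy
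\eqref{order}, and for them
\[
k_1+\cdots+k_\mu\le(\mu-c_\infty+1)\,d^{c_\infty}\deg X.
\]
\end{prop}

\begin{proof}
The zero set of the first $i$ combinations is the union of $Z^{\tilde f}$
and the image of the support of $Y_i$, so \eqref{order} holds. No
component of $Y_i$ lies over $H_\infty$. A distinguished variety that is
not contained in $H_\infty$ has codimension at least $m$. Hence it
contributes to \eqref{proj} only if $i=m$, and then by a multiple of
itself. By induction, $\Gamma_i=\nu_*Y_i$ for $i<m$, and
\[
\Delta_i=\sum_{Z_j\subset H_\infty}r_j\,\nu_*(W_j\cdot Y_{i-1}),
\quad i\le\mu.
\]
If $c_\infty=-\infty$, then all $\Delta_i$ vanish. Otherwise \eqref{bez}
gives $k_1+\cdots+k_{c_\infty}\le d^{c_\infty}\deg X$. For each of the
remaining $\mu-c_\infty$ indices, Lemma~\ref{moving} and \eqref{bez} give
\[
k_i\le\sum_{Z_j\subset H_\infty}r_j\lambda_j\le d^{c_\infty}\deg X.
\qedhere
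\]
\end{proof}

\subsection{A local Nullstellensatz}
We will use Huneke's uniform Brian\c con-Skoda theorem,
\cite[Theorem~4.13]{Hun}: \emph{for a reduced $\C$-algebra of finite type
there is a $k$ such that the integral closure of $I^k$ is contained in $I$
for all ideals $I$.}

\begin{lma}\label{local}
For each irreducible variety $Y\subset\P^N$ there is an integer $C_Y$ with
the following property. Let $\J$ be generated by forms of degree $\le d$,
and let $x\in Y\cap H_\infty$ be a point with $\dim\Ok_{Y,x}\le t$ near
which the zero set of $\J$ on $Y$ is contained in $H_\infty$. Then
$z_0^{C_Yd^t}\in\J\Ok_{Y,x}$.
\end{lma}

\begin{proof}
This is trivial if $Y\subset H_\infty$. Otherwise we multiply the
generators by powers of $z_0$ so that they have degree $d$. The
distinguished varieties on $Y$ through $x$ lie in $H_\infty$ and have
codimension $\le t$. By \eqref{bez}, applied to $Y$, their multiplicities
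satisfy $r_j\le d^t\deg Y$. Hence $z_0^{d^t\deg Y}$ is integral over
$\J\Ok_{Y,x}$. Now apply Huneke's theorem in the standard affine charts of
$Y$.
\end{proof}

\section{Division problems on singular varieties}\label{division}

In this section $f_1,\ldots,f_m$, $m\le n+1$, are forms of degrees
$1\le d_i\le d$ that satisfy \eqref{R2} and \eqref{order}. We let $F_j$ be
their dehomogenizations, $\J_f\subset\Ok$ the ideal sheaf that they
generate, and $Z^f$ their zero set on $X$. Moreover $\phi$ is the
homogenization of a polynomial $\Phi$ in the ideal $(F_j)$ on $V$.

Let $K_i$ be the complex $f_i\colon\Ok\to\Ok(d_i)$ in degrees $0$ and $1$,
and let $\iota_i\colon K_i\to\Ok$ be the projection onto its first term.
Then $K=K_m\otimes\cdots\otimes K_1$ is the dual of the Koszul complex.
Let
\[
\kappa\colon K\otimes G^\vee\to\Ok
\]
be the projection onto the term of degree $0$. Over $\C^N$ the morphisms
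$K\otimes G^\vee\to\Ok$ form the module $\C[V]/(F_j)$, and $\kappa$
corresponds to $1$. Thus $\phi\kappa$ vanishes over $\C^N$. The next lemma
is the counterpart of \cite[Example~5.1]{AW}.

\begin{lma}\label{global}
Let $\psi$ be a form of degree $\rho$ such that $\psi\kappa=0$. If
$\rho\ge d_1+\cdots+d_m-m+\reg X$, or if $X$ is arithmetically
Cohen-Macaulay and $m\le n$, then $\psi\in(f_1,\ldots,f_m)+J_X$.
\end{lma}

\begin{proof}
Let $E=K^\vee\otimes G(\rho)$. By assumption the class of $\psi$ in
${\mathbb H}^0(\P^N,E)$ vanishes. The terms of $E$ are sums of line
bundles, so they have cohomology only in degrees $0$ and $N$. By the
hypercohomology spectral sequence it is therefore enough to see that
$H^N(\P^N,E^{-N-1})=0$. The summands of $E^{-N-1}$ have the form
\[
\Ok(\rho-d_{i_1}-\cdots-d_{i_k}-a),\qquad a\le\reg X+N-k.
\]
In the first case their degrees are $\ge-N$, as required. In the second
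case $E^{-N-1}=0$.
\end{proof}

It remains to find a power of $z_0$ that annihilates $\phi\kappa$. Using
the canonical truncations of $G^\vee$, put
\[
\A_\ell=K\otimes\tau_{\ge p+\ell}G^\vee,\qquad
\B_\ell=K\otimes\E^\ell[-p-\ell].
\]
Then $\A_0\simeq K\otimes G^\vee$, $\A_n\simeq0$, and there are
distinguished triangles
\begin{equation}\label{triangle}
\B_\ell\to\A_\ell\to\A_{\ell+1}\to\B_\ell[1].
\end{equation}
The cohomology of $\B_\ell$ lives in the degrees from $p+\ell$ to
$a_\ell:=p+\ell+m$, and it is annihilated by the ideal sheaf
$\J^\ell:=\J_f+\Ann\E^\ell$. Let $Z^\ell=Z^f\cap\supp\E^\ell$ be the zero
set of $\J^\ell$. By \eqref{R2}, $Z^\ell\cap\C^N$ has codimension at least
$a_\ell$ in $\C^N$.

\subsection{The leading term}
The following is a global version of the cutting argument in
\cite[Sections~2 and~3]{LMSZ}. The $k_i$ are those of
Section~\ref{cycles}.

\begin{lma}\label{leading}
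The image of $z_0^{k_1+\cdots+k_m}\phi\kappa$ in $\D(\B_0)$ is zero.
\end{lma}

\begin{proof}
We first construct sheaves $\M_i$, without embedded points, that are
supported on $\Gamma_i$ and have $\Gamma_i$ as associated cycle. Let
$\M_0=\E^0$. By \eqref{order}, $f_i$ is a nonzerodivisor on $\M_{i-1}$.
Hence
\[
K_i\otimes\M_{i-1}\simeq\N_i[-1],\qquad \N_i=\M_{i-1}(d_i)/f_i\M_{i-1},
\]
and the cycle of $\N_i$ is $\Delta_i+\Gamma_i$. Let $\T_i\subset\N_i$ be
the subsheaf of sections that vanish at the generic points of $\Gamma_i$,
and put $\M_i=\N_i/\T_i$. At the generic points of $\Delta_i$ the sheaf
$\T_i$ has length at most $k_i$. Therefore the support of $z_0^{k_i}\T_i$
has codimension $>p+i$ in $\P^N$, and by Lemma~\ref{dimp},
\begin{equation}\label{kill}
z_0^{k_i}\,\D(\T_i[-p-i])=0.
\end{equation}

The image of $\kappa$ in $\D(\B_0)$ is
$\xi_0\circ(\iota_m\otimes\cdots\otimes\iota_1\otimes1)$, where $\xi_0$ is
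the composition $\E^0[-p]\to G^\vee\to\Ok$. We claim that there are
morphisms
\[
\pi_i\colon K_i\otimes\cdots\otimes K_1\otimes\E^0[-p]\to\M_i[-p-i]
\]
and elements $\xi_i\in\D(\M_i[-p-i])$ such that
\begin{equation}\label{ind}
z_0^{k_1+\cdots+k_i}\,\xi_0\circ(\iota_i\otimes\cdots\otimes\iota_1\otimes1)
=\xi_i\circ\pi_i .
\end{equation}
For $i=0$ take the identity as $\pi_0$. Assume \eqref{ind} for $i-1$ and
compose it with $\iota_i\otimes1$. The right hand side becomes
$\eta\circ(1\otimes\pi_{i-1})$, where
\[
\eta=\xi_{i-1}\circ(\iota_i\otimes1)\in\D(\N_i[-p-i]).
\]
By \eqref{kill}, $z_0^{k_i}\eta$ is the image of some
$\xi_i\in\D(\M_i[-p-i])$. We get \eqref{ind} for $i$ if we let $\pi_i$ be
$1\otimes\pi_{i-1}$ followed by the quotient map.

Finally, $\M_m$ is annihilated by $\J_f$ and $J_X$, so $\phi\M_m$ is
supported in $H_\infty$. As $\M_m$ has no associated points there,
$\phi\M_m=0$. Hence $\phi\xi_m=0$, and the lemma follows from \eqref{ind}.
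\end{proof}

\subsection{The higher terms}

\begin{lma}\label{higher}
Let $\ell\ge1$ and assume that $\alpha\in\D(\B_\ell)$ vanishes over
$\C^N$. Then $z_0^{C_\ell d^s}\alpha=0$, where $C_\ell$ depends only on
$X$. If \eqref{infty} holds for $Z^f$, then $\alpha=0$.
\end{lma}

\begin{proof}
If \eqref{infty} holds, then $\Sigma=Z^\ell\cap H_\infty$ has codimension
$>a_\ell$ in $\P^N$. Outside $\Sigma$ the support of $\B_\ell$ is
contained in $\C^N$, so $\alpha$ vanishes on $\P^N\setminus\Sigma$. Thus
$\alpha=0$ by Lemma~\ref{dimp}.

In general, let $x\in H_\infty$ be a point of codimension $\le a_\ell$ in
$\P^N$. It is not in the closure of $Z^\ell\cap\C^N$, since this closure
meets $H_\infty$ in codimension $>a_\ell$. Let $Y$ be a component of
$\supp\E^\ell$ through $x$. If $Y\not\subset H_\infty$, then
$\dim Y\le\dim(V\cap X^1)$. Moreover $Y$ has codimension at least
$p+\ell+1$ in $\P^N$, so $\dim\Ok_{Y,x}\le m-1$. Hence
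$\dim\Ok_{Y,x}\le s$, and Lemma~\ref{local} shows that $z_0^{C_Yd^s}$ lies
in $\J_f\Ok_{Y,x}$. If $Y\subset H_\infty$ this holds trivially. A fixed
product of the ideals of the components $Y$ annihilates $\E^\ell$. It
follows that $z_0^e\in\J^\ell_x$, where $e=C'd^s$ and $C'$ depends only on
$X$.

Consequently the closed set
\[
\Sigma=H_\infty\cap\supp\big(z_0^e\,(\Ok/\J^\ell)\big)
\]
has codimension $>a_\ell$ in $\P^N$. It contains all points at infinity of
the closure of $Z^\ell\cap\C^N$. Therefore, on $U=\P^N\setminus\Sigma$,
the set $Z^\ell$ is the disjoint union of the closed sets $Z^\ell\cap\C^N$
and $Z^\ell\cap H_\infty\cap U$. Let $\B_\ell|_U=\B'\oplus\B''$ be the
corresponding splitting. By assumption $\alpha$ vanishes on $\B'$. The
cohomology sheaves of $\B''$ are annihilated by $z_0^e$, and there are at
most $m+1\le n+2$ of them. Hence $z_0^{(n+2)e}\alpha$ vanishes on $U$, and
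by Lemma~\ref{dimp} it is zero.
\end{proof}

\begin{prop}\label{annih}
We have $z_0^{k_1+\cdots+k_m+Cd^s}\phi\kappa=0$, where $C$ depends only on
$X$. If \eqref{infty} holds for $Z^f$, one can take $C=0$.
\end{prop}

\begin{proof}
The complex $\B_j[1]$ has no cohomology in degrees $\ge a_j$. By
Lemma~\ref{dimp} it therefore admits no nonzero morphism to $\Ok$ over
$\C^N$. In view of \eqref{triangle}, all the maps
$\Hom(\A_{j+1},\Ok)\to\Hom(\A_j,\Ok)$ are thus injective over $\C^N$.

By Lemma~\ref{leading}, $z_0^{k_1+\cdots+k_m}\phi\kappa$ comes from
$\D(\A_1)$. Assume that $z_0^e\phi\kappa$ comes from
$\alpha\in\D(\A_\ell)$, $\ell\ge1$. Since $\phi\kappa$ vanishes over
$\C^N$, so does $\alpha$, by the injectivity. Lemma~\ref{higher} applies
to the image of $\alpha$ in $\D(\B_\ell)$, and shows that
$z_0^{e+C_\ell d^s}\phi\kappa$ comes from $\D(\A_{\ell+1})$. Under
\eqref{infty} this holds with $C_\ell=0$. Since $\A_n\simeq0$, the
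proposition follows.
\end{proof}

\section{Proofs}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $f_1,f_2,\ldots$ be $\min(m,n+1)$ general linear combinations of the
$\tilde f_j$. They have the same zero set on $X$ as the $\tilde f_j$. They
also generate the same ideal on $V$; if $m>n$ it is the unit ideal. Hence
they satisfy \eqref{R2}, and also \eqref{infty} if the $\tilde f_j$ do.
Let $\rho$ be the right hand side of \eqref{mainbound}, or its first entry
if $X$ is arithmetically Cohen-Macaulay and $m\le n$. By
Propositions~\ref{mult} and~\ref{annih},
$z_0^{\rho-\deg\Phi}\phi\kappa=0$. By Lemma~\ref{global},
$z_0^{\rho-\deg\Phi}\phi=\sum\tilde f_jq_j$ on $X$ for some forms $q_j$ of
degree $\rho-d$. It remains to put $z_0=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{noether}]
Replace $f_i$ by $f_i+\sum_{j>i}t_{ij}z_0^{d_i-d_j}f_j$, with general
constants $t_{ij}$. This does not change the homogeneous ideal. We claim
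that the new forms satisfy \eqref{order}. Indeed, assume this for $i-1$.
On a component of the zero set in $V$ of the first $i-1$ new forms, the
old forms $f_i,\ldots,f_m$ cannot all vanish, since then all the $f_j$
would. So the $i$th new form does not vanish there. Now
$\deg\Gamma_m=\deg[Z^f\cap V]$, and hence $k_1+\cdots+k_m\le\delta$ by
\eqref{defect}. We conclude by Proposition~\ref{annih} and
Lemma~\ref{global} as above.
\end{proof}

For the lower bounds we use a well-known chain of forms, cf.\ \cite{Kol}.
Given $\delta_1,\ldots,\delta_r\ge2$, let
\begin{equation}\label{chain}
g_i=z_iv^{\delta_i-1}-z_{i-1}^{\delta_i},\quad 1\le i<r,\qquad
g_r=z_{r-1}^{\delta_r}.
\end{equation}
These forms vanish simultaneously only where $z_0=\cdots=z_{r-1}=0$. For
$v=1$ the quotient by them is $\C[z_0]/(z_0^{\delta_1\cdots\delta_r})$.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $q=m-c+1$, take integers $k,\delta\ge2$, and put $d=k\delta$. On
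$\P^{m+q}$ we use coordinates $z_0,\ldots,z_{m-1},v,u_1,\ldots,u_q$. Let
$g_1,\ldots,g_m$ be as in \eqref{chain}, with $\delta_i=d$ for $i<c$ and
$\delta_i=\delta$ for $i\ge c$. Write $x_j=g_{c-1+j}$, $1\le j\le q$, and
let $X$ be defined by
\[
x_iu_j=x_ju_i,\quad 1\le i<j\le q.
\]
The $x_j$ and $u_j$ form a regular sequence. Hence $X$, like the generic
determinantal variety, is arithmetically Cohen-Macaulay of codimension
$q-1$, and $n=m+1$. The set $\{x=0\}$ has codimension $q$ in $\P^{m+q}$.
Outside it the cone over $X$ is the smooth irreducible variety
$\{u\in\C x\}$. Thus $X$ is reduced and irreducible, and it is not
contained in $H_\infty$. Since $X$ is a component of the zero set of the
$q-1$ forms $x_1u_j-x_ju_1$, we have
\[
\reg X\le\deg X\le(\delta+1)^{q-1},
\]
where the first inequality is \cite[Corollary~4.15]{Eis2}.

Let $\xi_j=x_j$ for $j<q$ and $\xi_q=x_q-x_1-\cdots-x_{q-1}$, and put
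\[
(f_1,\ldots,f_m)=(g_1,\ldots,g_{c-1},\xi_1^k,\ldots,\xi_q^k).
\]
These forms have degree $d$ and are not divisible by $z_0$. Their zero set
is the linear space $\{z=0\}\subset X_\infty$, which has codimension $c$
in $X$. Where $u_j\ne0$ we have $x=(x_j/u_j)u$ on $X$, so the $f_i$
generate the ideal $(g_1,\ldots,g_{c-1},x_j^k)$. There is only one other
point in the zero set. It has codimension $m+1$, so it is not a
distinguished variety. By $(*)$, $c_\infty=c$.

Assume that $\sum F_jQ_j=1$ on $V$ with $\deg(F_jQ_j)\le\rho$. Then
$z_0^\rho\in(f_j)+J_X$. Putting $u=0$ and $v=1$ we get
$z_0^\rho\in(f_j)$ in
$\C[z_0,\ldots,z_{m-1}]=\C[z_0,g_1,\ldots,g_{m-1}]$. In other words, $f_m$
divides $z_0^\rho$ in
\[
B=\C[z_0,x_1,\ldots,x_{q-1}]/(x_1^k,\ldots,x_{q-1}^k).
\]
Give $z_0$ weight $1$ and $x_1,\ldots,x_{q-1}$ weight
$\Lambda=\delta_1\cdots\delta_m=d^{c-1}\delta^q$. Then $x_q$ equals
$z_0^\Lambda$ plus terms of higher weight. Thus the part of $f_m$ of
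lowest weight is $\xi^k$, where $\xi=z_0^\Lambda-x_1-\cdots-x_{q-1}$. This
is a nonzerodivisor in $B$, so it too divides $z_0^\rho$. Now $B/(\xi^k)$
is free, with basis $1,z_0,\ldots,z_0^{\Lambda-1}$, over
\[
\C[x_1,\ldots,x_{q-1},\xi]/(x_1^k,\ldots,x_{q-1}^k,\xi^k).
\]
In this ring $z_0^\Lambda=x_1+\cdots+x_{q-1}+\xi$, and the power $q(k-1)$
of this sum is nonzero. Hence $\rho\ge(q(k-1)+1)\Lambda$, and so
\[
\frac{\rho}{d^c\deg X}\ge\frac{q(k-1)+1}{k}
\Big(\frac{\delta}{\delta+1}\Big)^{q-1}.
\]
The right hand side tends to $q$ when $k,\delta\to\infty$. Moreover
$\rho\ge k\Lambda=d^c\delta^{q-1}$. Since $c+q-1=m\ge2$, this eventually
exceeds $md+(\delta+1)^{q-1}$.
\end{proof}

\begin{ex}\label{planes}
Let $m\ge3$, and let $X=\{y=0\}\cup\{y'=0\}$ in the space $\P^{3m-1}$ with
coordinates $z_0,\ldots,z_{m-2},v$ and $y,y'\in\C^m$. Then $s=m-1$. Let
$g_1,\ldots,g_{m-1}$ be as in \eqref{chain} with all $\delta_i=d$, and put
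\[
f_i=g_i+(y_i+y_i')^d,\quad i<m,\qquad f_m=(y_m+y_m')^d,\qquad \phi=y_m^d.
\]
On each component of $X$ the $f_i$ define a complete intersection with no
component at infinity, so $c_\infty=-\infty$. Their zero set does not meet
$V_{\rm sing}$. Hence \eqref{R} holds and $\Phi\in(F_j)$. Assume that
$z_0^e\phi=\sum f_iq_i$ on $X$. Then $q_m-z_0^e$ is in
$(f_1,\ldots,f_{m-1})$ on $\{y'=0\}$, and $q_m$ is in this ideal on
$\{y=0\}$. Restricting to $\{y=y'=0\}$ we get
$z_0^e\in(g_1,\ldots,g_{m-1})$, so $e\ge d^{m-1}$. Thus the exponent $s$
in \eqref{mainbound} cannot be lowered in this case.
\end{ex}

The last construction is modelled on the ideal
$(\alpha\zeta-\beta w)+(w,\zeta)^2$ in $\C^4$. The power $\zeta^2$ belongs
to it but not to a general reduction of it. The main task is to realize
this ideal by forms of sufficiently low degree without creating new
distinguished varieties of large codimension.

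\begin{proof}[Proof of Theorem~\ref{affine}]
Let $b\ge3$ and $d=b(4b+2)$.

\smallskip\noindent\emph{Step 1: An auxiliary ideal.}
In the polynomial ring $\C[u_0,u_1,u_2,\tau,\omega]$ put
\begin{gather*}
t=\tau^b,\qquad \alpha=u_0t+u_1,\qquad \beta=u_0\tau+u_2,\\
\gamma=u_0^2t^2-u_0u_1t+u_1^2,\qquad
\theta=\big(u_0^bt-(-u_2)^b\big)/\beta,
\end{gather*}
and
\begin{align*}
P_0&=\alpha t^3-\beta\omega,\\
P_1&=u_0^3t^6-\gamma P_0=\beta\gamma\,\omega-u_1^3t^3,\\
P_2&=u_0^{b+2}t^3\omega-\theta P_1
=(u_0^{b+2}t^3-\theta\beta\gamma)\,\omega+u_1^3\theta t^3.
\end{align*}
The $P_i$ are homogeneous in $u$ of degrees $1$, $3$, and $b+2$. The
coefficient of $\omega$ in $P_2$ has degree $\le2$ in $t$. Thus, if $\tau$
has weight $1$ and $\omega$ has weight $2b$, then $P_i$ has weighted
degree at most $e_i$, where $e_0=e_2=4b$ and $e_1=4b+1$.

On $\P^7$, with coordinates $z_0,z_1,z_2,v,v',u_0,u_1,u_2$, put
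\begin{gather*}
x_0=v^b,\qquad x_1=z_1v^{b-1}-z_0^b,\qquad w=z_2v^{2b^2-1}-z_1^{2b^2},\\
y_0=(v')^{d-b},\qquad y_1=z_2^{d-b},\qquad h=x_0y_1-x_1y_0,
\end{gather*}
and let $\hat P_i=x_0^{e_i}P_i(u,x_1/x_0,w/x_0^{2b})$. Then
$h,w^2,\hat P_0,\hat P_1,\hat P_2$ are forms of degree $\le d$. Let $\bb$
be the ideal sheaf that they generate.

The part of the zero set of $\bb$ where $x_1=0$ is $\{w=x_1=h=0\}$. This
is the union of the $4$-planes
\[
A=\{z_0=z_1=z_2=0\},\qquad E=\{z_0=z_1=v=0\}.
\]
Let $R$ be the rest of the zero set. For $w=0$ we have
$\hat P_0=x_1^{3b}(u_0x_1^b+u_1x_0^b)$ and
$\hat P_1=-u_1^3x_1^{3b}x_0^{b+1}$. Hence $u_0=u_1v=0$ on $R$. On the part
of $R$ where $v=1$, the equations $w=h=0$ determine $z_2$ and $v'$, up to
finitely many choices, from $z_0$ and $z_1$. On the part where $v=0$ they
give $z_1=v'=0$, and $z_0\ne0$ there. Thus $\dim R\le3$ and
$\dim(R\cap H_\infty)\le2$.

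\smallskip\noindent\emph{Step 2: Outside a set of dimension $\le2$, at
each point of $A\cup E$ the ideal $\bb$ is integral over a subideal with
three generators.}

First consider a point of $A$ with $v\ne0$. Put $v=1$, $\tau=x_1$, and
$\omega=w$. Then
\begin{equation}\label{model}
\bb\subset(h,P_0)+(w,t^3)^2,\quad\text{with equality where }u_0\ne0.
\end{equation}
If $u_1\ne0$, then $\alpha$ is a unit and $\bb=(h,P_0,w^2)$. If
$u_0u_2\ne0$, then $\beta$ is a unit and $\bb=(h,P_0,t^6)$. The remaining
points have codimension $2$ in $A$.

Next consider a point of $A\cap E$ with $v'u_1\ne0$. Put $v'=1$ and
$\tau=y_1$, so that $x_1\equiv x_0\tau$ modulo $h$. Let
$\sigma=x_0^{2b}t^3$. Modulo $h$ the form $\hat P_0$ equals
$\bar P=x_0^{2b}(\alpha\sigma-\beta w)$, and the definitions of $P_1$ and
$P_2$ show that $\bb\subset(h,\bar P)+(w,\sigma)^2$. Since $\alpha$ is a
unit and $t^3\bar P=\alpha\sigma^2-\beta\sigma w$, we have
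$|\sigma|^2\lesssim|\bar P|+|w|^2$ near the point. Hence $\bb$ is integral
over $(h,\bar P,w^2)$. The remaining points of $A\cap E$ form a set of
dimension $2$.

Finally consider a point of $E$ with $z_2\ne0$. Put $z_2=1$, so that
$x_0\equiv x_1y_0$ modulo $h$. Then, modulo $h$, the form $\hat P_i$
equals
\[
\bar P_i=B_ix_1^{e_i}+B_i'x_1^{e_i-2b}w,
\]
where $B_i$ and $B_i'$ are polynomials in $u$ and $v'$. Thus
$\bb\subset(h)+(w,x_1^{2b})^2$. If $i$ is $0$ or $2$ and $B_i\ne0$ at the
point, then $|x_1|^{4b}\lesssim|\bar P_i|+|w|^2$, and so $\bb$ is integral
over $(h,\bar P_i,w^2)$. Now
\[
B_0=u_0+u_1y_0^b,\qquad
B_2=u_1^3y_0\,\frac{u_0^b-(-u_2y_0)^b}{u_0+u_2y_0}.
\]
The polynomial $B_0$ is irreducible and does not divide $B_2$. Hence their
common zero set has codimension $2$ in $E$.

\smallskip\noindent\emph{Step 3: The polynomials $F_j$.}
Let $f_1,\ldots,f_4$ be general forms of degree $d$ in the homogeneous
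ideal $(h,w^2,\hat P_0,\hat P_1,\hat P_2)$. They are not divisible by
$z_0$. Let $o\in A$ be the point where $v=v'=u_0=1$ and the other
coordinates vanish. Let $\nu$ be the normalized blow-up of $\bb$, and let
$\Gamma$ be the common zero set of the sections $f'_1,\ldots,f'_4$, cf.\
Section~\ref{dist}. By \eqref{model}, $\bb_o$ is integral over
$(h,P_0,w^2,t^6)$, so $\dim\nu^{-1}(o)\le3$. Since the $f_j'$ are general
members of a base point free system,
\[
\dim\nu(\Gamma)\le3,\qquad \dim(\nu(\Gamma)\cap H_\infty)\le2,\qquad
o\notin\nu(\Gamma).
\]
Outside $\nu(\Gamma)$ the ideals $\J_f$ and $\bb$ have the same integral
closure. It follows that $Z^f\cap\C^7$ has codimension at least $4$.
Moreover $A$ is a component of $Z^f$, and hence a distinguished variety.
By Step~2 and $(*)$, no distinguished variety of dimension $3$ is
contained in $H_\infty$, and since $m=4$ there is none of smaller
dimension. Thus $c_\infty=3$.

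\smallskip\noindent\emph{Step 4: The ideal at $o$.}
Put $v=1$ and $\tau=x_1$. The functions
$z_0,h,w,\alpha,\beta,u_0-1,v'-1$ are local coordinates at $o$. Modulo
$(h,w)$ we have
\[
y_0\tau=(\tau+z_0^b)^{2b^2(d-b)},
\]
so $\tau$ is a unit times $z_0^{2b^3(d-b)}$. Hence, modulo $(h,w)$, the
function $\zeta=t^3$ is a unit times $z_0^M$, where
\[
M=6b^4(d-b)=6b^5(4b+1).
\]
In particular $h,w,\alpha,\beta,\zeta$ is a regular sequence. It generates
the ideal $\q=(h,w,\alpha,\beta,z_0^M)$, and $\Ok_o$ is flat over the
polynomial ring in these five elements. By \eqref{model},
\[
\bb_o=(h,\ \alpha\zeta-\beta w,\ w^2,\ w\zeta,\ \zeta^2).
\]
These generators are minimal in the polynomial ring. By flatness they
therefore form a basis of $\bb_o/\q\bb_o$ as a module over $\Ok_o/\q$. The
element $z_0^{2M}$ lies in $\bb_o$, and its coefficient of $\zeta^2$ is a
unit. Since the $f_j$ are general, $f_1,\ldots,f_4,z_0^{2M}$ is also a
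basis. As $z_0^{M-1}\notin\q$, we conclude that
\begin{equation}\label{notin}
z_0^{3M-1}\notin(\J_f)_o.
\end{equation}

Near $o$ we have $Z^f=A\subset H_\infty$. Hence there is a form $\phi$
with $\phi(o)\ne0$ such that some $z_0^j\phi$ lies in $(f_1,\ldots,f_4)$.
Its dehomogenization $\Phi$ belongs to $(F_j)$, and $\deg\Phi=\deg\phi$.
If \eqref{div} holds with $\deg(F_jQ_j)\le\rho$, then
$z_0^{\rho-\deg\Phi}\in(\J_f)_o$. By \eqref{notin},
$\rho\ge\deg\Phi+3M$. The theorem follows, since
\[
\frac{3M}{d^3}=\frac{18\,b^2(4b+1)}{(4b+2)^3}\to\frac98
\quad\text{as } b\to\infty.\qedhere
\]
\end{proof}

\end{document}
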